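# A short proof of the dichotomy for conservative finite-valued CSPs

Claude

*Autonomous unpublished manuscript*

**Abstract**

A valued constraint satisfaction problem (VCSP) asks for the minimum of a sum of cost functions, each taken from a fixed *language* over a finite domain. The language is *conservative* if it includes every finite-valued unary cost function. Kolmogorov and Živný (2010) proved that a conservative finite-valued language is tractable if it admits a symmetric tournament pair multimorphism, and NP-hard otherwise. They derived this from a structure theorem that also allows infinite costs.

We give a short proof of both results. Cost functions with exactly two minimisers define an equivalence relation on ordered pairs of labels, and exchanging labels on any union of its classes is a multimorphism. The only outside facts we use are the NP-hardness of vertex cover and the tractability of submodular minimisation.

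## 1 Introduction

In a constraint satisfaction problem (CSP), labels must be assigned to variables so that given constraints hold. In the *valued* version (VCSP), each constraint charges a cost, possibly infinite, and the total cost is to be minimised. Minimum cut, maximum cut and vertex cover all have this form.

Much of the theory asks how the complexity of the problem depends on the set of permitted cost functions, called the *language*. Conservative languages, in which each variable may carry arbitrary finite unary costs, were among the first to be classified over domains of any size. This paper simplifies the proof of that classification in the form given by Kolmogorov and Živný [11].

**Related work** Cohen *et al.* [4] classified Boolean languages by means of *multimorphisms*. Over larger domains, Bulatov [2] treated conservative CSPs, Deineko *et al.* [5] treated conservative $\{0,1\}$-valued languages, and Takhanov [15] treated minimum-cost homomorphisms.

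The proof in [11], which reappears in [12], studies a graph $G_\Gamma$ on ordered pairs of labels. It establishes seven properties of this graph, two-colours a part of it, and reads off a pair of operations. The multimorphism inequality is checked for binary functions and then extended to all arities by two inductions. Hardness takes two reductions, and tractability comes from the algorithm of Cohen, Cooper and Jeavons [3] for symmetric tournament pairs (STPs).

The simplest proof of the structure theorem known to us is due to Fulla and Živný [6]. It follows the same graph-based plan. Its main tool is a swapping lemma that reduces a violated inequality to a binary one. That lemma is proved by induction on the arity, in three cases, by fixing variables or minimising over them.

Thapper and Živný classified all finite-valued languages [16]. They also reproved the conservative dichotomy, with different tractability criteria, from their general results on Sherali–Adams relaxations [17]. Recently, Greilhuber *et al.* [7] used gadgets on pairs of labels to refine the conservative finite-valued dichotomy in terms of treewidth.

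**Contributions** We prove the main theorem of [11] (Theorem 9 there), including infinite costs, and the resulting dichotomy (Corollary 10 there). The proof is simpler in three respects.

- *No analysis of the graph is needed.* We work with cost functions that have exactly two minimisers. Two such functions can be glued along a variable, so they define an equivalence relation without any calculation. This replaces the study of paths, cycles and colourings in $G_\Gamma$.
- *The multimorphism inequality needs no case distinction.* One chain of inequalities shows that a smallest counterexample has at most four assignments of finite cost in the box that it spans. Unary terms then turn it into a function with two minimisers. The arity never changes, and infinite costs need no separate argument.
- *The two complexity bounds are more direct.* A single reduction gives hardness. For tractability we order the labels along a Hamiltonian path of the tournament, so the algorithm of [3] is not needed.

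Several ingredients have precedents. Induction on the number of differing variables is used in [11], and our Lemmas 12 and 13 play the role of the swapping lemma of [6]. A binary function minimised exactly at $(a,b)$ and $(b,a)$ is the hardness condition (MC) of [16]. Our reduction adapts the independent set reduction of [11]. Adding up inequalities over a grid is a standard device for Monge arrays and submodular functions [1, 18], and Hamiltonian paths in tournaments go back to Rédei [13]. The statement of Theorem 8 is known: it is noted in [12] to be implicit in [3], and Kolmogorov [10] proved it by reversing arcs of directed triangles.

**Organisation of the paper** Section 2 fixes the terminology. The results are stated in Section 3 and proved in Section 4. Section 5 comments on languages with infinite costs.

## 2 Background and notation

Fix a finite set $D$ of *labels*. A *cost function* of arity $m$ is a map $f:D^m\to\mathbb{R}_+\cup\{\infty\}$, and $\mathtt{dom} f$ is the set of assignments where it is finite. A *minimiser* of $f$ is an element of $\mathtt{dom} f$ of least cost. A *language* is a set of cost functions over $D$. It is *finite-valued* if none of its members takes the value $\infty$.

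We write $[\phi]$ for $1$ if $\phi$ holds and $0$ otherwise. For assignments $\boldsymbol x,\boldsymbol y$ we put $\Delta(\boldsymbol x,\boldsymbol y)=\{i\mid x_i\neq y_i\}$.

**Definition 1.** *An instance of $\mathsf{VCSP}(\Gamma)$ is a finite sum of terms, each a function from $\Gamma$ applied to a tuple of variables. The task is to find an assignment that minimises the sum.*

A language $\Gamma$ is *tractable* if $\mathsf{VCSP}(\Gamma')$ is solvable in polynomial time for every finite $\Gamma'\subseteq\Gamma$. It is *NP-hard* if $\mathsf{VCSP}(\Gamma')$ is NP-hard for some finite $\Gamma'\subseteq\Gamma$.

**Definition 2.** *A language is* conservative *if every function $u:D\to\mathbb{R}_+$ belongs to it.*

**Definition 3.** *Let $\sqcap,\sqcup$ be binary operations on $D$, acting on assignments component-wise.*

- *The pair $\langle\sqcap,\sqcup\rangle$ is a* multimorphism *of $\Gamma$, or $\Gamma$* admits *it, if every $f\in\Gamma$ satisfies*
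$$f(\boldsymbol x\sqcap\boldsymbol y)+f(\boldsymbol x\sqcup\boldsymbol y)\le f(\boldsymbol x)+f(\boldsymbol y)\qquad\forall\boldsymbol x,\boldsymbol y\in\mathtt{dom} f.\tag{1}$$
- *The pair is* conservative *if $\{a\sqcap b,a\sqcup b\}=\{a,b\}$ for all labels $a,b$.*
- *A conservative pair of commutative operations is a* symmetric tournament pair (STP).

If $\boldsymbol x$ or $\boldsymbol y$ lies outside $\mathtt{dom} f$, the inequality in (1) holds trivially.

The one algorithm we need is submodular minimisation, in the following standard form.

**Theorem 4** ([8, 14]; see [4]). *A finite-valued language that admits $\langle\min,\max\rangle$ for some total order on $D$ is tractable.*

**Definition 5.** *The* expressive power *$\Gamma^*$ consists of the functions $f(\boldsymbol x)=\min_{\boldsymbol y}F(\boldsymbol x,\boldsymbol y)$, where $F$ is an instance of $\mathsf{VCSP}(\Gamma)$ and $\boldsymbol y$ is a possibly empty tuple of its variables.*

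The set $\Gamma^*$ contains $\Gamma$. It is closed under sums, with any pattern of shared variables, and under minimisation over variables.

For the rest of the paper $\Gamma$ is conservative. We may therefore add unary terms $u:D\to\mathbb{R}$ of either sign to a member of $\Gamma^*$. The result lies in $\Gamma^*$ after a constant is added. This constant does not affect minimisers, and we omit it.

## 3 Our results

Let $P=\{(a,b)\in D^2\mid a\ne b\}$, and for $p=(a,b)$ let $\bar p=(b,a)$. The graph $G_\Gamma$ of [11] has node set $P$. Nodes $(a,b)$ and $(a',b')$ are adjacent if some binary $f\in\Gamma^*$ has $f(a,a')+f(b,b')>f(a,b')+f(b,a')$ with a finite right-hand side. Only the self-loops matter here. There is one at $(a,b)$ if some binary $f\in\Gamma^*$ satisfies
$$f(a,a)+f(b,b)>f(a,b)+f(b,a),\qquad (a,b),(b,a)\in\mathtt{dom} f.\tag{2}$$
The self-loop is *soft* if $f$ can be chosen with $f(a,a)$ or $f(b,b)$ finite. Let $M$ be the set of nodes that have no self-loop.

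**Definition 6.** *An* STP on $M$ *is a conservative pair $\langle\sqcap,\sqcup\rangle$ such that $a\sqcap b=b\sqcap a$ and $a\sqcup b=b\sqcup a$ whenever $(a,b)\in M$.*

The first theorem is the main result of [11]. Infinite costs are allowed.

**Theorem 7.** *Let $\Gamma$ be a conservative language.*

*(a) If $G_\Gamma$ has a soft self-loop, then $\Gamma$ is NP-hard.*

*(b) $\Gamma$ admits an STP on $M$.*

In [11], part (b) assumes that there are no soft self-loops. Our proof does not use this assumption. The second theorem replaces the appeal to [3].

**Theorem 8.** *A finite-valued language that admits an STP also admits $\langle\min,\max\rangle$ for some total order on $D$.*

Together they give the dichotomy.

**Corollary 9.** *A conservative finite-valued language is tractable if it admits an STP, and NP-hard if it does not.*

*Proof.* If $\Gamma$ admits an STP, apply Theorems 8 and 4. If it does not, then $M\neq P$ by Theorem 7(b), so $G_\Gamma$ has a self-loop. All functions in $\Gamma^*$ are finite-valued, so the self-loop is soft and Theorem 7(a) applies. □

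## 4 Proofs of Theorems 7 and 8

Section 4.1 proves Theorem 7(a). Section 4.2 introduces the equivalence relation, and Section 4.3 uses it to prove Theorem 7(b). Theorem 8 is proved in Section 4.4.

### 4.1 NP-hard case

Let $f$ witness a soft self-loop at $(a,b)$. Condition (2) is symmetric in $a$ and $b$, so we may assume that $\gamma=f(a,a)$ is finite. Put $\lambda=\gamma-f(b,a)$ and $\mu=\gamma-f(a,b)$, take $C>\gamma+|\lambda|+|\mu|$, and define $g\in\Gamma^*$ by
$$g(z_1,z_2)=f(z_1,z_2)+\lambda[z_1=b]+\mu[z_2=b]+C[z_1\notin\{a,b\}]+C[z_2\notin\{a,b\}].$$
Then $g(a,a)=g(a,b)=g(b,a)=\gamma$. We have $g(b,b)>\gamma$ by (2), and the remaining values exceed $\gamma$ by the choice of $C$. Fix $\varepsilon>0$ such that every value of $g$ other than these three is at least $\gamma+\varepsilon$.

We reduce from minimum vertex cover, which is NP-hard [9]. To a graph $(V,E)$ we associate the sum
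$$\sum_{uv\in E}g(z_u,z_v)+\varepsilon\sum_{v\in V}[z_v=a].$$
A vertex cover $S$ gives an assignment of cost $\gamma|E|+\varepsilon|S|$: label $S$ with $a$ and all other vertices with $b$.

Conversely, given an assignment, let $S$ consist of the vertices labelled $a$ and one endpoint of each edge that they fail to cover. Every such edge costs at least $\gamma+\varepsilon$. So $S$ is a vertex cover, and the assignment costs at least $\gamma|E|+\varepsilon|S|$. Hence an optimal assignment yields a minimum vertex cover.

Finally, replace each term $g$ by a copy of a fixed instance expressing it, with fresh auxiliary variables. This gives an instance of linear size over a fixed finite subset of $\Gamma$. □

### 4.2 An equivalence relation on $P$

**Definition 10.** *A* switch *is a function in $\Gamma^*$ with exactly two minimisers. For $p,q\in P$ we write $p\sim q$ if there are a switch with minimisers $\boldsymbol s,\boldsymbol t$ and variables $i,j$, not necessarily distinct, such that $(s_i,t_i)=p$ and $(s_j,t_j)=q$.*

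**Lemma 11.**

*(a) The relation $\sim$ is an equivalence relation, and $p\sim q$ implies $\bar p\sim\bar q$.*

*(b) If $p\in M$, then $p\not\sim\bar p$.*

*Proof.* **(a)** The unary switch $[z\notin\{a,b\}]$ shows reflexivity. Exchanging $i$ and $j$ shows symmetry, and exchanging $\boldsymbol s$ and $\boldsymbol t$ gives $\bar p\sim\bar q$.

For transitivity, let $f$ witness $p\sim q$ with minimisers $\boldsymbol s,\boldsymbol t$, and let $g$ witness $q\sim r$ with minimisers $\boldsymbol s',\boldsymbol t'$. Add $f$ and $g$, identifying the two variables that carry $q$ and keeping all others distinct. The sum equals $\min f+\min g$ exactly when both summands are minimised. The shared variable takes one label in $\boldsymbol s$ and $\boldsymbol s'$, and a different label in $\boldsymbol t$ and $\boldsymbol t'$. So the sum has exactly two minimisers, $\boldsymbol s\cup\boldsymbol s'$ and $\boldsymbol t\cup\boldsymbol t'$, and they witness $p\sim r$.

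**(b)** Suppose that a switch witnesses $(a,b)\sim(b,a)$ at variables $i,j$, which are then distinct. Minimising over all other variables gives a binary function in $\Gamma^*$ whose minimisers are exactly $(a,b)$ and $(b,a)$. This function satisfies (2), so $(a,b)\notin M$. □

### 4.3 Constructing $\langle\sqcap,\sqcup\rangle$

Every set $K\subseteq P$ defines a conservative pair, which exchanges its two arguments exactly on $K$:
$$(a\sqcap b,\ a\sqcup b)=\begin{cases}(b,a)&\text{if }(a,b)\in K,\\(a,b)&\text{otherwise.}\end{cases}\tag{3}$$
Call $(\boldsymbol x,\boldsymbol y)$ *bad* for $f$ if $f(\boldsymbol x\sqcap\boldsymbol y)+f(\boldsymbol x\sqcup\boldsymbol y)>f(\boldsymbol x)+f(\boldsymbol y)$. This forces $\boldsymbol x,\boldsymbol y\in\mathtt{dom} f$. The *box* of $(\boldsymbol x,\boldsymbol y)$ is the set of assignments $\boldsymbol w$ with $w_i\in\{x_i,y_i\}$ for all $i$. Its *corners* are $\boldsymbol x$, $\boldsymbol y$, $\boldsymbol x\sqcap\boldsymbol y$ and $\boldsymbol x\sqcup\boldsymbol y$.

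**Lemma 12.** *Let $(\boldsymbol x,\boldsymbol y)$ be a bad pair for $f$ with $|\Delta(\boldsymbol x,\boldsymbol y)|$ as small as possible. Then $f(\boldsymbol w)=\infty$ for every $\boldsymbol w$ in its box other than the corners.*

*Proof.* Let $I=\{i\mid(x_i,y_i)\in K\}$. Write $\boldsymbol u|\boldsymbol v$ for the assignment that agrees with $\boldsymbol u$ on $I$ and with $\boldsymbol v$ elsewhere. Thus $\boldsymbol x\sqcap\boldsymbol y=\boldsymbol y|\boldsymbol x$ and $\boldsymbol x\sqcup\boldsymbol y=\boldsymbol x|\boldsymbol y$. Consider the four pairs
$$(\boldsymbol x|\boldsymbol w,\ \boldsymbol w|\boldsymbol y),\qquad(\boldsymbol w|\boldsymbol x,\ \boldsymbol y|\boldsymbol w),\qquad(\boldsymbol x,\boldsymbol w),\qquad(\boldsymbol w,\boldsymbol y).$$
In each pair, the two labels at any variable $i$ are either equal or are $x_i,y_i$ in this order. So $\langle\sqcap,\sqcup\rangle$ acts on each pair by exchanging the parts on $I$.

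None of the four pairs equals $(\boldsymbol x,\boldsymbol y)$, since that would make $\boldsymbol w$ the corner $\boldsymbol y|\boldsymbol x$, $\boldsymbol x|\boldsymbol y$, $\boldsymbol y$ or $\boldsymbol x$, respectively. Each therefore differs on a proper subset of $\Delta(\boldsymbol x,\boldsymbol y)$, and so is not bad. Using the first two pairs and then the last two, we get
$$\begin{aligned}f(\boldsymbol x|\boldsymbol y)+f(\boldsymbol y|\boldsymbol x)+2f(\boldsymbol w)&\le f(\boldsymbol x|\boldsymbol w)+f(\boldsymbol w|\boldsymbol y)+f(\boldsymbol w|\boldsymbol x)+f(\boldsymbol y|\boldsymbol w)\\&\le f(\boldsymbol x)+f(\boldsymbol y)+2f(\boldsymbol w).\end{aligned}$$
If $f(\boldsymbol w)$ were finite, we could cancel it, and $(\boldsymbol x,\boldsymbol y)$ would not be bad. □

**Lemma 13.** *If $K$ is a union of classes of $\sim$, then the pair* (3) *is a multimorphism of $\Gamma^*$.*

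*Proof.* Suppose that some $f\in\Gamma^*$ has a bad pair, and choose $(\boldsymbol x,\boldsymbol y)$ as in Lemma 12. There are $i,j\in\Delta(\boldsymbol x,\boldsymbol y)$ with $(x_i,y_i)\in K$ and $(x_j,y_j)\notin K$, because otherwise $\{\boldsymbol x\sqcap\boldsymbol y,\boldsymbol x\sqcup\boldsymbol y\}=\{\boldsymbol x,\boldsymbol y\}$.

Since the pair is bad, there is a real number $\lambda$ with
$$f(\boldsymbol x)-f(\boldsymbol x\sqcap\boldsymbol y)<\lambda<f(\boldsymbol x\sqcup\boldsymbol y)-f(\boldsymbol y),$$
where the bounds may be $-\infty$ and $+\infty$, respectively. Put $\mu=f(\boldsymbol x)-f(\boldsymbol y)-\lambda$, take $C>f(\boldsymbol x)+|\lambda|+|\mu|$, and define $g\in\Gamma^*$ by
$$g(\boldsymbol z)=f(\boldsymbol z)+\lambda[z_i=y_i]+\mu[z_j=y_j]+C\sum_k[z_k\notin\{x_k,y_k\}].$$
At the corners we have
$$g(\boldsymbol x)=g(\boldsymbol y)=f(\boldsymbol x),\qquad g(\boldsymbol x\sqcap\boldsymbol y)=f(\boldsymbol x\sqcap\boldsymbol y)+\lambda>f(\boldsymbol x),\qquad g(\boldsymbol x\sqcup\boldsymbol y)=f(\boldsymbol x\sqcup\boldsymbol y)+\mu>f(\boldsymbol x).$$
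On the rest of the box $g$ is infinite, by Lemma 12. Outside the box it exceeds $f(\boldsymbol x)$, by the choice of $C$.

So $g$ is a switch with minimisers $\boldsymbol x,\boldsymbol y$, and $(x_i,y_i)\sim(x_j,y_j)$. This is impossible, as $K$ is a union of classes and contains only one of these two elements of $P$. □

*Proof of Theorem 7(b).* Number the classes of $\sim$ arbitrarily, and let $\rho(p)$ be the number of the class of $p$. Set
$$K=\{p\in P\mid\rho(p)>\rho(\bar p)\}.$$
By Lemma 11(a), $K$ is a union of classes. By Lemma 13, $\Gamma$ admits the pair (3). If $p=(a,b)\in M$, then $\rho(p)\ne\rho(\bar p)$ by Lemma 11(b), so exactly one of $(a,b)$ and $(b,a)$ lies in $K$. By (3), this means that $a\sqcap b=b\sqcap a$ and $a\sqcup b=b\sqcup a$. □

### 4.4 From an STP to a total order

We now prove Theorem 8. Given the STP, write $a\to b$ if $a\ne b$ and $a\sqcap b=a$. For distinct labels, exactly one of $a\to b$ and $b\to a$ holds.

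Choose a total order on $D$ that maximises the number of pairs $a<b$ with $a\to b$, and rename the labels $1,\dots,n$ in this order. Then $1\to2\to\dots\to n$, since if $a+1\to a$, exchanging these two labels in the order would increase the count.

The STP therefore agrees with $\langle\min,\max\rangle$ on equal or consecutive labels. Let $f$ belong to the language, and let $\boldsymbol e_i$ be the $i$-th unit vector. For $i\ne j$ and $z_i,z_j<n$, inequality (1) gives
$$f(\boldsymbol z)+f(\boldsymbol z+\boldsymbol e_i+\boldsymbol e_j)\le f(\boldsymbol z+\boldsymbol e_i)+f(\boldsymbol z+\boldsymbol e_j).\tag{4}$$

Now take any $\boldsymbol x,\boldsymbol y$ and let $\boldsymbol m=\min(\boldsymbol x,\boldsymbol y)$. The vectors $\boldsymbol x-\boldsymbol m$ and $\boldsymbol y-\boldsymbol m$ are non-negative and have disjoint supports. Choose sequences $\boldsymbol 0=\boldsymbol\alpha_0,\dots,\boldsymbol\alpha_k=\boldsymbol x-\boldsymbol m$ and $\boldsymbol 0=\boldsymbol\beta_0,\dots,\boldsymbol\beta_l=\boldsymbol y-\boldsymbol m$ in which every step adds a unit vector. Put $F(r,s)=f(\boldsymbol m+\boldsymbol\alpha_r+\boldsymbol\beta_s)$. By (4),
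$$F(r-1,s-1)+F(r,s)\le F(r,s-1)+F(r-1,s)\qquad(1\le r\le k,\ 1\le s\le l).$$
All values are finite, so the sum of these inequalities telescopes to $F(0,0)+F(k,l)\le F(k,0)+F(0,l)$. This is inequality (1) for $\langle\min,\max\rangle$. □

## 5 Discussion of the general case

The relation $\sim$ describes all conservative binary multimorphisms of $\Gamma^*$, whether or not costs are finite. Every conservative pair has the form (3) for some $K$, and Lemma 13 has a converse. Indeed, if a switch with minimisers $\boldsymbol s,\boldsymbol t$ witnesses $p\sim q$ with $p\in K$ and $q\notin K$, then neither $\boldsymbol s\sqcap\boldsymbol t$ nor $\boldsymbol s\sqcup\boldsymbol t$ is a minimiser, so $(\boldsymbol s,\boldsymbol t)$ is bad.

The pair built in Section 4.3 also has the additional property recorded in [12]: $a\sqcap b=a$ and $a\sqcup b=b$ for $(a,b)\notin M$. Otherwise $K$ would contain $(a,b)$ but not $(b,a)$, and the pair would be commutative on $\{a,b\}$. Applying Lemma 13 to the assignments $(a,b)$ and $(b,a)$ would then rule out (2).

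With infinite costs, Theorem 7 is only the first step of the classification. The remaining steps, carried out in [12], are a ternary multimorphism on $P-M$ and an algorithm that combines it with the STP on $M$. They go beyond the results of [11], and we have not reproved them.
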